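\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PSL}{\mathrm{PSL}_n(\R)}
\newcommand{\PGL}{\mathrm{PGL}_n(\R)}
\newcommand{\Hit}{\mathrm{Hit}_n}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathrm e}
\newcommand{\delv}{\partial_{\mathrm v}}
\newcommand{\delh}{\partial_{\mathrm h}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Hitchin characters and frame fields]
{Hitchin characters and frame fields along geodesic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

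\begin{document}

\begin{abstract}
Bonahon and Dreyer proved that triangle invariants and a shearing class, taken along any maximal geodesic lamination, identify the $\PSL$--Hitchin component of a closed surface with an explicit convex cone. We give a short proof of their theorem by constructing the inverse map. Each point of the cone prescribes how a projective basis of $\R^n$ moves along and across the lamination. The holonomy of the resulting field of bases is the required Hitchin character.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}

Let $S$ be a closed connected oriented surface of genus $g\geq2$, with fundamental group $\Gamma$, and let $n\geq 2$. The holonomy of a hyperbolic metric on $S$, followed by the irreducible representation of $\mathrm{PSL}_2(\R)$, is a point of $\Hom(\Gamma,\PSL)$. The elements of its connected component $\mathcal H$ are the \emph{Hitchin homomorphisms}. Their conjugacy classes, the \emph{Hitchin characters}, form the \emph{Hitchin component} $\Hit(S)=\mathcal H/\PSL$. Using Higgs bundles, Hitchin \cite{Hit} showed that this space is a cell of dimension $2(g-1)(n^2-1)$.

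For $n=2$ it is the Teichm\"uller space, on which every maximal geodesic lamination $\lambda$ defines the shear coordinates of Thurston and Bonahon \cite{Thu, Bon96}. Relying on the work of Labourie \cite{Lab} and of Fock and Goncharov \cite{FG}, Bonahon and Dreyer extended these coordinates to all $n$, first when $\lambda$ has finitely many leaves \cite{BD14} and then in general \cite{BD}. Their proof is the only one we know that covers all $n$ and all $\lambda$. The complex extension of Maloni, Martone, Mazzoli and Zhang \cite{MMMZ} takes their theorem as an input. The purpose of this article is to give a simpler proof.

\subsection{The theorem and its proof}

Fix an arbitrary maximal geodesic lamination $\lambda$ and a train track neighborhood $U$ of $\lambda$. Let $\widehat U$ be the double cover of $U$ that orients the leaves, and let $\delv\widehat U$ be its vertical boundary. A Hitchin character $\rho$ has a \emph{triangle invariant} $\tau^\rho$, which describes a triple of flags for each component of $S-\lambda$. It also has a \emph{shearing class} $\sigma^\rho\in H_1(\widehat U,\delv\widehat U;\R^{n-1})$, which describes the relative positions of these triples. Let $\mathcal P$ be the convex cone of pairs $(\tau,\sigma)$ that have the appropriate symmetries and satisfy the Boundary Condition and the Positive Intersection Condition of \cite{BD}. All definitions are given in \S\ref{ss:cone} and \S\ref{s:invariants}.

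\begin{thm}[Bonahon--Dreyer {\cite[Theorem 0.4]{BD}}]
\label{thm:main}
The rule $\Phi(\rho)=(\tau^\rho,\sigma^\rho)$ defines a homeomorphism $\Phi\colon\Hit(S)\to\mathcal P$.
\end{thm}

We represent $\sigma$ by a closed $1$--form $\omega$ with values in the diagonal matrices. A \emph{frame field} for $(\tau,\sigma)$ is a H\"older continuous family of projective bases along the lifted lamination, which changes by $\exp\int\omega$ along the leaves, and by a matrix determined by $\tau$ across each triangle. The theorem follows from three facts.
\begin{enumerate}
\item A Hitchin homomorphism is the holonomy of a frame field for its own invariants. Written in this frame field, Labourie's Anosov property is the Positive Intersection Condition (Proposition~\ref{prop:hitchinfield}).
\item Conversely, if a Hitchin homomorphism $\rho$ is the holonomy of a frame field for $(\tau,\sigma)\in\mathcal P$, then $\Phi(\rho)=(\tau,\sigma)$, because rates of contraction determine flags (Proposition~\ref{prop:recognize}).
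\item Each point of $\mathcal P$ has an essentially unique frame field, whose holonomy varies continuously (Proposition~\ref{prop:construct}). Since $\mathcal P$ is connected, this holonomy is always Hitchin.
\end{enumerate}

This removes three substantial parts of the original argument. In \cite[\S5]{BD} the slithering maps behind $\sigma^\rho$ are noncommutative infinite products, controlled through approximations by finite laminations. Here they come from a series of diagonal matrices. In \cite[\S7]{BD} the Positive Intersection Condition is deduced from an intersection formula for lengths of H\"older geodesic currents, which (1) makes unnecessary. In \cite[\S8]{BD} surjectivity combines Hitchin's theorem, a dimension count, invariance of domain and a properness argument. Facts (2) and (3) replace all four.

No result of \cite{BD} is used. We quote only classical facts on laminations, the classification of flag triples (Proposition~\ref{prop:FG}) and the basic properties of the flag curve (Theorem~\ref{thm:flagcurve}). The original proof assumes all of these too.

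Several ideas are borrowed. From \cite{BD} come the invariants, the identity in Lemma~\ref{lem:turn}, the description of holonomy by products of conjugated unipotent matrices, and the use of limits of measures to make these matrices decay. For $n=2$, building a representation from such products goes back to \cite{Thu}. Summing a H\"older function over the gaps of a lamination is a technique of Bonahon \cite{Bon97}. Frame fields are a form of the abelianization of Gaiotto, Moore and Neitzke \cite{GMN}, which Fenyes \cite{Fen} and Horn and M\"oller \cite{HM} developed in rank two on closed surfaces. The argument for (2) is the standard uniqueness of dominated splittings; see \cite{BPS, MMMZ} for such splittings in this context.

\section{Flags and frames}
\label{s:flags}

\subsection{Frames}

We identify a trace-free matrix $\diag(u_1,\dots,u_n)$ with the vector $t\in\R^{n-1}$ of coordinates $t_a=u_a-u_{a+1}$. This gives a meaning to $\E^t\in\PGL$. Put $\bar t=(t_{n-1},\dots,t_1)$. Let $J=\diag(-1,1,\dots,(-1)^n)$, and let $W$ be the antidiagonal permutation matrix multiplied on the right by $J$. In $\PGL$,
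\[
J^2=W^2=\Id \qquad\text{and}\qquad W\E^tW=\E^{-\bar t}.
\]
The diagonal part of a triangular element $B\in\PGL$ is denoted by $\delta(B)$. Thus $B$ is unipotent when $\delta(B)=\Id$.

A \emph{frame} is a basis of $\R^n$ up to a common scalar, that is, an element of $\PGL$. A \emph{flag} $E$ is a chain of subspaces $E^{(0)}\subset\dots\subset E^{(n)}=\R^n$ with $\dim E^{(a)}=a$. A frame is \emph{adapted} to the flag pair $(E,F)$ if, for every $a$, its first $a$ vectors span $E^{(a)}$ and its last $a$ vectors span $F^{(a)}$. If $M$ and $M'$ are adapted to $(E,F)$ and $(E',F')$, then $M^{-1}M'$ is upper triangular when $E=E'$, and lower triangular when $F=F'$.

\subsection{Triple and double ratios}

Given flags $E$, $F$, $G$, choose generators $e^{(a)}$, $f^{(a)}$, $g^{(a)}$ of the top exterior powers of $E^{(a)}$, $F^{(a)}$, $G^{(a)}$. For $a+b+c=n$, set
\[
\Delta_{a,b,c}=e^{(a)}\wedge f^{(b)}\wedge g^{(c)}\in{\textstyle\bigwedge^n}\R^n\cong\R.
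\]
The triple is \emph{generic} if none of these numbers vanishes. Its \emph{triple ratios}, defined for $a,b,c\geq1$ with $a+b+c=n$, are then
\[
T_{abc}(E,F,G)=
\frac{\Delta_{a+1,b,c-1}}{\Delta_{a+1,b-1,c}}\cdot
\frac{\Delta_{a,b-1,c+1}}{\Delta_{a,b+1,c-1}}\cdot
\frac{\Delta_{a-1,b+1,c}}{\Delta_{a-1,b,c+1}}.
\]
They satisfy $T_{abc}(E,F,G)=T_{bca}(F,G,E)$.

\begin{prop}[Fock--Goncharov {\cite[\S9]{FG}}]
\label{prop:FG}
The triple ratios induce a homeomorphism from the space of $\PGL$--orbits of generic flag triples to $(\R-\{0\})^{(n-1)(n-2)/2}$. \qed
\end{prop}

For a generic triple, let $[E,F;G]$ be the unique frame adapted to $(E,F)$ whose vectors add up to an element of $G^{(1)}$. It depends smoothly on the triple. If $(E,F,H)$ is also generic, write
\[
\bigl([E,F;G]J\bigr)^{-1}[E,F;H]=\diag(m_1,\dots,m_n).
\]
The numbers $D_a(E,F,G,H)=m_a/m_{a+1}$ are the \emph{double ratios}. If $G^{(1)}$ and $H^{(1)}$ are spanned by vectors with coordinates $(v_a)$ and $(w_a)$ in a basis adapted to $(E,F)$, this is the usual expression $D_a=-v_{a+1}w_a/(v_aw_{a+1})$.

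We will need just one computation.

\begin{lem}
\label{lem:turn}
Let $(E,F,G)$ be generic with triple ratios $\E^{\tau_{abc}}$, and define $\theta\in\R^{n-1}$ by $\theta_a=\sum_{b+c=n-a}\tau_{abc}$. Then $B=[E,F;G]^{-1}[E,G;F]J$ is upper triangular and $\delta(B)=\E^{-\theta}$.
\end{lem}

\begin{proof}
Let the bases $(v_a)$ and $(v_a')$ represent $[E,F;G]$ and $[E,G;F]$. Then $v_a'=\kappa_av_a$ modulo $E^{(a-1)}$ for some $\kappa_a$, and $B$ is upper triangular with diagonal entries $(-1)^a\kappa_a$. Choose $e^{(a)}=v_1\wedge\dots\wedge v_a$, $f^{(1)}=\sum v_a'$ and $g^{(1)}=\sum v_a$. With $m=n-a$, we get $\Delta_{a-1,m,1}=(-1)^m\Delta_{a,m,0}$ and $\Delta_{a-1,1,m}=\kappa_a\Delta_{a,0,m}$. Up to the common sign $(-1)^n$, the diagonal entries of $B$ are therefore
\[
q_a=\frac{\Delta_{a-1,1,m}\,\Delta_{a,m,0}}{\Delta_{a-1,m,1}\,\Delta_{a,0,m}}.
\]
Each of the three fractions in $T_{abc}$ telescopes when $a$ is fixed, so that
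\[
\E^{\theta_a}=
\frac{\Delta_{a+1,m-1,0}}{\Delta_{a+1,0,m-1}}\cdot
\frac{\Delta_{a,0,m}\,\Delta_{a,1,m-1}}{\Delta_{a,m,0}\,\Delta_{a,m-1,1}}\cdot
\frac{\Delta_{a-1,m,1}}{\Delta_{a-1,1,m}}
=\frac{q_{a+1}}{q_a}. \qedhere
\]
\end{proof}

\section{Laminations and the cone of parameters}
\label{s:lam}

\subsection{Train tracks}
\label{ss:tracks}

This subsection collects standard material; see \cite{PH, CEG, Bon96}. Fix a hyperbolic metric on $S$. The complement of $\lambda$ consists of $4(g-1)$ ideal triangles. The trivalent train track neighborhood $U$ is a finite union of rectangles, its \emph{edges}, and is foliated by smooth arcs transverse to $\lambda$, its \emph{ties}.

Each triangle contains one component of $S-U$. This component is a hexagon whose sides are alternately \emph{horizontal} (transverse to the ties) and \emph{vertical} (contained in ties). Accordingly $\partial U=\delh U\cup\delv U$. The rest of the triangle consists of three collars and three spikes, which we take to be closed. A \emph{collar} is the rectangle swept out by the tie segments joining a horizontal side to a side of the triangle. A \emph{spike} is the infinite region swept out by the tie segments joining two given sides of the triangle. The first of these segments, the \emph{mouth} of the spike, contains a vertical side. We use the same letter $s$ for a spike and for its vertical side.

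A tie containing a vertical side $s$ is \emph{singular}, and the others are \emph{generic}. A singular tie has the form $k=k'\cup s\cup k''$, where each of $k$, $k'$, $k''$ is an end of an edge.

Let $\widetilde\lambda\subset\widetilde U$ be the preimages of $\lambda\subset U$ in the universal cover $\widetilde S$. The choice of an orientation for the ties defines double covers
\[
\widehat U\to U \quad\text{and}\quad V\to\widetilde U,
\qquad\text{with } \widehat U=V/\Gamma,
\]
whose covering involutions are denoted by $\iota$. They are connected, since going around a hexagon reverses the ties. Let $\widehat\lambda\subset\widehat U$ and $\Lambda\subset V$ be the preimages of $\lambda$. We orient their leaves so that they point to the left of the ties. Thus $\Lambda$ is the set of unit vectors tangent to $\widetilde\lambda$, and carries the geodesic flow $\phi_t$. The leaf through $x\in\Lambda$ has endpoints $x_{\pm\infty}\in\partial_\infty\widetilde S$.

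In these covers, every arc $k$ contained in a tie is oriented, with initial point $k^-$ and terminal point $k^+$. This applies in particular to the vertical sides. A spike, or its vertical side, is \emph{positive} if the two adjacent leaves point towards the end of the spike, and \emph{negative} otherwise. The involution $\iota$ exchanges the two types.

We will use the following classical properties. A tie of $\widetilde U$ meets each leaf at most once. For a tie $k$ of $V$, the set $k\cap\Lambda$ has length zero, and $x\mapsto x_{\pm\infty}$ is Lipschitz on it. Sliding along leaves between two ties of an edge is bi-Lipschitz.

\subsection{H\"older functions on a tie}

Fix a tie $k$ of $V$, and let $x_0$ and $x_1$ be the first and last points of $k\cap\Lambda$. A \emph{gap} is a component $d$ of $k-\Lambda$ lying between $x_0$ and $x_1$. It crosses a spike, and its \emph{depth} $r(d)$ is the length of the leaf segment from the mouth of that spike to $d^-$. Since spikes narrow exponentially and $k$ is transverse to $\Lambda$, the length $|d|$ lies between two positive constant multiples of $\E^{-r(d)}$. There are finitely many spikes in $\widehat U$, and each returns to the projection of $k$ a bounded number of times per unit length. Hence
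\begin{equation}
\label{eq:summable}
\sum_d|d|^\nu<\infty\qquad\text{for every }\nu>0.
\end{equation}

Call a family of vectors or matrices $(c_d)$ \emph{small} if $\|c_d\|\leq C|d|^\nu$ for some $C,\nu>0$. Write $d<x$ when the gap $d$ precedes $x$ in $k$.

\begin{lem}
\label{lem:sum}
A vector-valued function $f$ on $k\cap\Lambda$ is H\"older continuous if and only if $f(x)=f(x_0)+\sum_{d<x}c_d$ for a small family $(c_d)$. In this case $c_d=f(d^+)-f(d^-)$.

In particular, a H\"older map $f$ from $k\cap\Lambda$ to a manifold is constant if $f(d^+)=f(d^-)$ for every gap $d$.
\end{lem}

\begin{proof}
If $\|c_d\|\leq C|d|^\nu$, the sum of the $\|c_d\|$ over the gaps contained in an interval $I$ is at most $C|I|^{\nu/2}\sum_d|d|^{\nu/2}$. The formula therefore defines a H\"older function.

Conversely, let $f$ be H\"older with constant $C$ and exponent $\nu\leq1$. Its jumps $c_d=f(d^+)-f(d^-)$ form a small family. Remove finitely many gaps from $[x_0,x]$. Each remaining interval $I$ has length $\sum_{d\subset I}|d|$, so the increment of $f$ over $I$ has norm at most $C\sum_{d\subset I}|d|^\nu$. By \eqref{eq:summable}, the total of these increments tends to $0$ as the removed gaps exhaust those of $[x_0,x]$. This proves the formula. For the last statement, embed the manifold in a vector space.
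\end{proof}

\begin{lem}
\label{lem:product}
Let $(u_d)$ be unipotent matrices such that $(u_d-\Id)$ is small. Up to left multiplication by a constant, there is a unique H\"older map $M\colon k\cap\Lambda\to\PGL$ with $M(d^+)=M(d^-)u_d$ for every gap $d$. If the $u_d$ depend continuously on a parameter, with locally uniform constants $C$ and $\nu$, then $M(x_0)^{-1}M(x_1)$ is continuous in this parameter.
\end{lem}

\begin{proof}
Put $N_d=u_d-\Id$, and expand the ordered product of the $u_d$:
\[
M(x)=\Id+\sum_{m\geq1}\ \sum_{d_1<\dots<d_m<x}N_{d_1}\cdots N_{d_m}.
\]
This series is dominated term by term by the expansion of $\prod_d(1+C|d|^\nu)<\infty$. So $M$ is bounded, and continuous in the parameter. Grouping terms by their last factor gives $M(x)=\Id+\sum_{d<x}M(d^-)N_d$. By Lemma~\ref{lem:sum}, $M$ is H\"older and $M(d^+)=M(d^-)u_d$. The same lemma shows that $\det M$ is constant, hence equal to $1$, and that $M'M^{-1}$ is constant for any other solution $M'$.
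\end{proof}

\subsection{The cone}
\label{ss:cone}

Choose a generic tie in each edge of $\widehat U$. Pushing in from the vertical sides retracts $\widehat U$ onto the union of $\delh\widehat U$ and these ties, which therefore form a basis of $H_1(\widehat U,\delh\widehat U;\R)$. For $\sigma\in H_1(\widehat U,\delv\widehat U;\R^{n-1})$ and a cycle $k$ relative to $\delh\widehat U$, let $\sigma(k)=[k]\cdot\sigma\in\R^{n-1}$ be their algebraic intersection. By Poincar\'e--Lefschetz duality, this identifies $\sigma$ with an element of $H^1(\widehat U,\delh\widehat U;\R^{n-1})$. In particular, $\sigma$ amounts to an arbitrary choice of one vector $\sigma(k)$ for each edge of $\widehat U$.

Consider pairs $(\tau,\sigma)$, where $\sigma$ is such a class and where $\tau$ assigns a real number $\tau_{abc}(s)$ to each spike $s$ of $S-\lambda$ and each $a,b,c\geq1$ with $a+b+c=n$. Put $\theta_a(s)=\sum_{b+c=n-a}\tau_{abc}(s)$, and use the same notation for the lifts of $s$. Let $\mathcal L$ be the vector space defined by the first three of the following conditions, and let $\mathcal P\subset\mathcal L$ be the convex cone defined by the fourth.

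\medskip
\noindent\textsc{Rotation Condition:} $\tau_{abc}(s)=\tau_{bca}(s')$ whenever $s'$ follows $s$ counterclockwise around a triangle.

\smallskip
\noindent\textsc{Symmetry Condition:} $\sigma(\iota k)=\overline{\sigma(k)}$ for every generic tie $k$ of $\widehat U$, where $k$ and $\iota k$ both carry their tie orientations. Equivalently, $\iota_*\sigma=-\overline\sigma$.

\smallskip
\noindent\textsc{Boundary Condition:} $\sigma(s)=-\theta(s)$ for every positive vertical side $s$ of $\widehat U$. Equivalently, $\partial\sigma\in H_0(\delv\widehat U;\R^{n-1})$ has coefficient $\theta(s)$ at $s$.

\smallskip
\noindent\textsc{Positive Intersection Condition:} all coordinates of $[\mu]\cdot\sigma$ are positive, for every non-zero transverse measure $\mu$ for $\widehat\lambda$.
\medskip

Here $[\mu]\in H_1(\widehat U;\R)$ is the Ruelle--Sullivan class \cite{RS}. Recall that $\mu\mapsto\mu\times dt$ identifies transverse measures with finite $\phi_t$--invariant measures on $\widehat\lambda$. By definition, a closed $1$--form $\eta$ takes the value $\int\eta(\dot\phi)\,d(\mu\times dt)$ on $[\mu]$, where $\dot\phi$ is the unit vector field along the leaves.

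Represent each class $\sigma$ satisfying the Symmetry Condition by a smooth closed $\R^{n-1}$--valued $1$--form $\omega$ on $\widehat U$ that vanishes near $\delh\widehat U$, so that $\sigma(k)=\int_k\omega$. By averaging, we arrange that $\iota^*\omega=-\overline\omega$. By making these choices on a basis, we arrange that $\omega$ depends linearly on $\sigma$. We also write $\omega$ for the lift to $V$.

\begin{lem}
\label{lem:growth}
The class $\sigma$ satisfies the Positive Intersection Condition if and only if there are $\epsilon,C>0$ such that
\begin{equation}
\label{eq:growth}
\int_x^{\phi_tx}\omega_a\geq\epsilon t-C
\qquad\text{for all } x\in\Lambda,\ t\geq0 \text{ and } 1\leq a\leq n-1,
\end{equation}
where the integral is taken along the leaf. The constants can then be chosen to work for all classes near $\sigma$.
\end{lem}

\begin{proof}
Integrating \eqref{eq:growth} against an invariant probability measure $\mu\times dt$ on $\widehat\lambda$, dividing by $t$ and letting $t\to\infty$ gives $[\mu]\cdot\sigma_a\geq\epsilon$.

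If no such constants exist, there are an index $a$ and leaf segments of lengths $t_i$ over which the integral of $\omega_a$ is less than $t_i/i-i$. Since $\omega$ is bounded, $t_i\to\infty$. A weak limit of the normalized length measures of these segments is then an invariant probability measure $\mu\times dt$ on $\widehat\lambda$ with $[\mu]\cdot\sigma_a\leq0$.

Finally, if $\omega$ satisfies \eqref{eq:growth}, every form uniformly within $\epsilon/2$ of $\omega$ satisfies it with constants $\epsilon/2$ and $C$.
\end{proof}

\subsection{Frames around a hexagon}
\label{ss:hexagon}

Let $\tau$ satisfy the Rotation Condition, and let $T$ be a triangle of $\widetilde S-\widetilde\lambda$. A \emph{$\tau$--triple} for $T$ is a generic triple of flags, one at each vertex of $T$, whose triple ratios are $\E^{\tau_{abc}(s)}$ when the flags are listed counterclockwise starting from a spike $s$. By Proposition~\ref{prop:FG}, it exists and is unique up to $\PGL$.

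A $\tau$--triple assigns a frame $P(x)$ to each point $x\in\delh V$ lying above $T$. Across its collar, $x$ faces an oriented side of $T$. Let $E$, $F$ and $G$ be the flags at the positive endpoint of this side, at its negative endpoint and at the third vertex. Set
\[
P(x)=
\begin{cases}
[E,F;G] &\text{if the tie through $x$ enters $T$ across this side,}\\
[E,F;G]J &\text{if it leaves $T$ across this side.}
\end{cases}
\]
Then $P$ is constant on each horizontal side, and $P(\iota x)=P(x)W$. For a vertical side $s$ of $V$ above $T$, put
\[
B_s=P(s^-)^{-1}P(s^+).
\]
By Proposition~\ref{prop:FG}, this matrix depends only on $\tau$ and on the image of $s$ in $\widehat U$, and is continuous in $\tau$. If $s$ is positive, it is the upper triangular matrix of Lemma~\ref{lem:turn}, with $\delta(B_s)=\E^{-\theta(s)}$. The matrix $B_{\iota s}=WB_s^{-1}W$ is then lower triangular, with diagonal part $\E^{-\overline{\theta(s)}}$. Given the Symmetry Condition, the Boundary Condition is therefore equivalent to
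\begin{equation}
\label{eq:boundary}
\delta(B_s)=\E^{\sigma(s)}\qquad\text{for every vertical side $s$ of $V$.}
\end{equation}

\section{The invariants of a Hitchin character}
\label{s:invariants}

\subsection{The flag curve and the triangle invariant}

The next statement contains everything that we use about Hitchin homomorphisms. The curve and property (1) are due to Labourie \cite{Lab}, and (2) to Labourie and Fock--Goncharov \cite{Lab, FG}. Property (3) is the structural stability of Anosov representations; see \cite[Theorem 6.1]{BCLS} and \cite[\S6]{BPS}.

\begin{thm}
\label{thm:flagcurve}
Each $\rho\in\mathcal H$ determines a $\rho$--equivariant H\"older map $\xi=\xi_\rho$ from $\partial_\infty\widetilde S$ to the space of flags, compatible with conjugation of $\rho$, with the following properties.
\begin{enumerate}
\item For $x\in T^1\widetilde S$, the space $\R^n$ is the direct sum of the lines $L_a(x)=\xi(x_{+\infty})^{(a)}\cap\xi(x_{-\infty})^{(n-a+1)}$. If $\|\ \|_x$ is a continuous $\rho$--equivariant family of norms on $\R^n$, there are $C,\epsilon>0$ such that
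\[
\frac{\|v\|_{\phi_tx}}{\|w\|_{\phi_tx}}\leq C\E^{-\epsilon t}\,\frac{\|v\|_x}{\|w\|_x}
\]
for all $x$, all $t\geq0$ and all non-zero $v\in L_a(x)$, $w\in L_{a+1}(x)$.
\item The flags at three distinct points form a generic triple with positive triple ratios. If $\{x,y\}$ separates $z$ from $z'$, the double ratios $D_a\bigl(\xi(x),\xi(y),\xi(z),\xi(z')\bigr)$ are positive.
\item The map $\xi_\rho$ depends continuously on $\rho$ for the uniform topology, and its H\"older exponent and constant can be chosen locally uniformly in $\rho$. \qed
\end{enumerate}
\end{thm}

Fix $\rho\in\mathcal H$. Its \emph{triangle invariant} is given by $\tau^\rho_{abc}(s)=\log T_{abc}\bigl(\xi(x),\xi(y),\xi(z)\bigr)$, where $x$, $y$, $z$ are the vertices of a triangle of $\widetilde S-\widetilde\lambda$, listed counterclockwise starting from a lift of $s$. It satisfies the Rotation Condition and is continuous in $\rho$. The curve $\xi$ provides a $\tau^\rho$--triple for every triangle, so \S\ref{ss:hexagon} gives a $\rho$--equivariant map $P^\rho\colon\delh V\to\PGL$.

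\subsection{Slithering frames}

Let $k$ be a tie of $V$. A \emph{slithering frame} on $k$ is a H\"older map $M\colon k\cap\Lambda\to\PGL$ such that each $M(x)$ is adapted to $\bigl(\xi(x_{+\infty}),\xi(x_{-\infty})\bigr)$, and each \emph{jump} $M(d^-)^{-1}M(d^+)$ is unipotent. The two leaves bounding a gap share an endpoint, so the jumps of adapted frames are always triangular. Only their diagonal parts need attention, and these commute.

\begin{lem}
\label{lem:slither}
There is a slithering frame $M_k$ on $k$ with $M_k(x_0)=P^\rho(k^-)$. Every slithering frame on $k$ has the form $M_kD$ for a constant diagonal $D$. In addition,
\begin{equation}
\label{eq:shear}
P^\rho(k^+)=M_k(x_1)\,\E^{\sigma^\rho(k)}
\end{equation}
for a vector $\sigma^\rho(k)\in\R^{n-1}$ that depends continuously on $\rho$.
\end{lem}

\begin{proof}
If $M$ and $MD$ are slithering frames, then $D$ is H\"older and diagonal. Comparing the diagonal parts of the jumps gives $D(d^-)=D(d^+)$, so $D$ is constant by Lemma~\ref{lem:sum}.

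In the triangle where $k$ starts, let $z$ be the vertex opposite the first leaf crossed by $k$. It lies strictly behind every leaf that $k$ crosses. By Theorem~\ref{thm:flagcurve},
\[
M_0(x)=\bigl[\xi(x_{+\infty}),\xi(x_{-\infty});\xi(z)\bigr]J
\]
is a H\"older family of adapted frames, and $M_0(x_0)=P^\rho(k^-)$. Given a gap $d$, we can pivot the leaf through $d^-$ to the leaf through $d^+$ about their common endpoint, without the moving endpoint meeting $z$. This connects the jump of $M_0$ at $d$ to the identity through triangular elements of $\PGL$. Its diagonal part is therefore $\E^{t_d}$ for some $t_d\in\R^{n-1}$. The family $(t_d)$ is small because $M_0$ is H\"older. By Lemma~\ref{lem:sum},
\[
M_k(x)=M_0(x)\exp\Bigl(-\sum_{d<x}t_d\Bigr)
\]
is H\"older, and its jumps are unipotent by construction.

In the triangle where $k$ ends, let $z'$ be the vertex opposite the last leaf. By definition of the double ratios, \eqref{eq:shear} holds with
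\[
\sigma_a^\rho(k)=\log D_a\bigl(\xi(x_{+\infty}),\xi(x_{-\infty}),\xi(z),\xi(z')\bigr)+\sum_d(t_d)_a,
\qquad x=x_1.
\]
The logarithm exists by Theorem~\ref{thm:flagcurve}(2). By Theorem~\ref{thm:flagcurve}(3) and \eqref{eq:summable}, each term is continuous in $\rho$ and the series converges locally uniformly.
\end{proof}

\subsection{The shearing class}

Sliding along leaves preserves slithering frames. Hence $\sigma^\rho(k)$, and $M_k$ viewed as a function of the leaf, depend only on the edge containing $k$. In particular they are defined for both ends of each edge. Uniqueness also gives $M_{\gamma k}\circ\gamma=\rho(\gamma)M_k$ and $\sigma^\rho(\gamma k)=\sigma^\rho(k)$ for $\gamma\in\Gamma$. The vectors $\sigma^\rho(k)$ thus define a class $\sigma^\rho\in H_1(\widehat U,\delv\widehat U;\R^{n-1})$, the \emph{shearing class} of $\rho$. Neither $\tau^\rho$ nor $\sigma^\rho$ changes when $\rho$ is conjugated.

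\begin{rem}
This is the class defined in \cite{BD}. That definition uses slithering maps $\Sigma_{\ell\ell'}$ between leaves. These are locally H\"older, compose along a tie, carry the lines $L_a$ of $\ell'$ to those of $\ell$, and are unipotent when $\ell$ and $\ell'$ are asymptotic. If $\ell(x)$ is the leaf through $x$, these properties say that $x\mapsto\Sigma_{\ell(x)\ell(x_0)}P^\rho(k^-)$ is a slithering frame, so it equals $M_k$. For $\Sigma=\Sigma_{\ell(x_0)\ell(x_1)}$, equation \eqref{eq:shear} becomes $\Sigma P^\rho(k^+)=P^\rho(k^-)\E^{\sigma^\rho(k)}$. In other words,
\[
\sigma_a^\rho(k)=\log D_a\bigl(\xi(x_{+\infty}),\xi(x_{-\infty}),\xi(z),\Sigma\,\xi(z')\bigr),
\qquad x=x_0,
\]
which is the formula of \cite[\S5.2]{BD} for the intersection of the shearing class with $k$.
\end{rem}

\begin{lem}
\label{lem:linear}
The pair $(\tau^\rho,\sigma^\rho)$ belongs to $\mathcal L$.
\end{lem}

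\begin{proof}
Write $\sigma=\sigma^\rho$ and $P=P^\rho$. The map $x\mapsto M_k(\iota x)\E^{\sigma(k)}W$ is a slithering frame on $\iota k$. It starts at $P(k^+)W=P\bigl((\iota k)^-\bigr)$ and ends at $P(k^-)\E^{\sigma(k)}W=P\bigl((\iota k)^+\bigr)\E^{-\overline{\sigma(k)}}$. This proves the Symmetry Condition.

Let $k=k'\cup s\cup k''$ be a singular tie, with its pieces in this order, so that $\sigma(k)=\sigma(k')+\sigma(s)+\sigma(k'')$. The restrictions of $M_k$ to $k'$ and $k''$ are slithering frames. Comparing values at the first and last leaves of $k$ respectively, we obtain
\begin{equation}
\label{eq:switch}
M_{k'}=M_k\ \text{ on }k',
\qquad
M_{k''}=M_k\,\E^{\sigma(k')+\sigma(s)}\ \text{ on }k''.
\end{equation}
If $d$ is the gap containing $s$, it follows that $P(s^-)=M_k(d^-)\E^{\sigma(k')}$ and $P(s^+)=M_k(d^+)\E^{\sigma(k')+\sigma(s)}$. Since the jump of $M_k$ at $d$ is unipotent, \eqref{eq:boundary} holds.
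\end{proof}

\section{Frame fields}
\label{s:fields}

A \emph{thick leaf} of $V$ is a leaf of $\Lambda$ together with the collars, at most two, attached to it. It is simply connected. Let $X\subset V$ be the union of the thick leaves, which contains $\delh V$.

Let $(\tau,\sigma)\in\mathcal L$, with its form $\omega$ and its matrices $B_s$. A \emph{frame field} for $(\tau,\sigma)$ is a map $A\colon X\to\PGL$ such that:
\begin{itemize}
\item[(F1)] $A(\iota x)=A(x)W$ for every $x$;
\item[(F2)] $A(y)=A(x)\exp\int_x^y\omega$ for every path from $x$ to $y$ in a thick leaf;
\item[(F3)] $A(s^+)=A(s^-)B_s$ for every vertical side $s$;
\item[(F4)] $A$ is H\"older on $k\cap\Lambda$ for every tie $k$.
\end{itemize}
By (F2) and (F4), $A$ is constant on each horizontal side and continuous on $\Lambda$. It has \emph{holonomy} $\rho$ if $A\circ\gamma=\rho(\gamma)A$ for every $\gamma\in\Gamma$.

\subsection{Frame fields with Hitchin holonomy}

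Suppose that $A$ has holonomy $\rho$. Represent $A(x)$ by a matrix of determinant $\pm1$, and let $|\ |$ be the Euclidean norm. Then $\|v\|_x=|A(x)^{-1}v|$ is a continuous $\rho$--equivariant family of norms on $\R^n$, indexed by $x\in\Lambda$, and
\begin{equation}
\label{eq:norm}
\|v\|_{\phi_tx}=\Bigl|\exp\Bigl(-\int_x^{\phi_tx}\omega\Bigr)A(x)^{-1}v\Bigr|.
\end{equation}
Any two such families are uniformly equivalent, because $\Lambda/\Gamma$ is compact. When $\rho$ is Hitchin, Theorem~\ref{thm:flagcurve}(1) therefore applies to these norms.

\begin{prop}
\label{prop:hitchinfield}
For $\rho\in\mathcal H$, the pair $(\tau^\rho,\sigma^\rho)$ has a frame field with holonomy $\rho$ that extends $P^\rho$. This pair belongs to $\mathcal P$.
\end{prop}

\begin{proof}
In an edge of $V$ with tie $k$, let $h$ be the primitive of $\omega$ that vanishes where the ties start. Set $A=M_k\E^h$, where $M_k$ is taken to be constant on thick leaves. By \eqref{eq:switch}, these definitions agree along singular ties. By \eqref{eq:shear}, $A=P^\rho$ on $\delh V$, which gives (F3). Properties (F2) and (F4) and the equivariance hold by construction. For (F1), we saw in Lemma~\ref{lem:linear} that $M_{\iota k}\circ\iota=M_k\E^{\sigma^\rho(k)}W$, and the primitive used on $\iota k$ takes the value $\overline{\sigma^\rho(k)}-\overline{h(x)}$ at $\iota x$.

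The $a$--th vector $v_a$ of $A(x)$ spans $L_a(x)$. By \eqref{eq:norm}, the inequality of Theorem~\ref{thm:flagcurve}(1) for $v_a$ and $v_{a+1}$ reads
\[
\exp\Bigl(-\int_x^{\phi_tx}\omega_a\Bigr)\leq C\E^{-\epsilon t}.
\]
By Lemma~\ref{lem:growth}, this is the Positive Intersection Condition.
\end{proof}

\begin{prop}
\label{prop:recognize}
If $(\tau,\sigma)\in\mathcal P$ has a frame field $A$ whose holonomy $\rho$ is Hitchin, then $(\tau^\rho,\sigma^\rho)=(\tau,\sigma)$.
\end{prop}

\begin{proof}
Fix $x\in\Lambda$. Say that a subspace $Y\subset\R^n$ is \emph{contracted} if $\|v\|_{\phi_tx}/\|w\|_{\phi_tx}\to0$ as $t\to+\infty$ for all $v\in Y$ and $w\notin Y$. There is at most one contracted subspace of each dimension. Indeed, given two of them, vectors $v\in Y-Y'$ and $w\in Y'-Y$ would make both this ratio and its inverse tend to $0$.

By \eqref{eq:norm} and \eqref{eq:growth}, the span of the first $a$ vectors of $A(x)$ is contracted. So is $\xi(x_{+\infty})^{(a)}=L_1(x)\oplus\dots\oplus L_a(x)$, by Theorem~\ref{thm:flagcurve}(1) and because the projections onto the lines $L_b$ have bounded norm over the compact space $\Lambda/\Gamma$. These two subspaces are thus equal. Applying this to $\iota x$ as well and using (F1), we find that $A(x)$ is adapted to $\bigl(\xi(x_{+\infty}),\xi(x_{-\infty})\bigr)$.

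Let $T$ be a triangle of $\widetilde S-\widetilde\lambda$. Choose a $\tau$--triple for $T$ whose frame $P$ agrees with $A$ on one horizontal side above $T$. By (F3), it agrees with $A$ on all six. Crossing a collar changes $A$ only by a diagonal matrix, so the flags of this triple are the values of $\xi$ at the vertices of $T$. Hence $\tau^\rho=\tau$, and $A=P^\rho$ on $\delh V$.

Now let $k$ be a tie, let $h$ be a primitive of $\omega$ on $k$, and put $M=A\E^{-h}$. For a gap $d$ in a spike $s$, let $h_d$ be the primitive of $\omega$ on that spike which agrees with $h$ on $d$. By (F2), $M(d^\pm)=A(s^\pm)\E^{-h_d(s^\pm)}$. In the presence of (F2), condition (F3) for $s$ is therefore equivalent to
\begin{equation}
\label{eq:jump}
M(d^+)=M(d^-)u_d,
\qquad\text{where }
u_d=\E^{h_d(s^-)}B_s\,\E^{-h_d(s^+)}.
\end{equation}
As $h_d(s^+)-h_d(s^-)=\sigma(s)$, equation \eqref{eq:boundary} shows that $u_d$ is unipotent. So $M$ is a slithering frame. Taking $h(k^-)=0$, we have $M(x_0)=P^\rho(k^-)$ and $M(x_1)=P^\rho(k^+)\E^{-\sigma(k)}$. This means that $\sigma^\rho(k)=\sigma(k)$.
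\end{proof}

\subsection{Constructing frame fields}

The derivation of \eqref{eq:jump} did not involve the holonomy, and the matrices $u_d$ are determined by $(\tau,\sigma)$ and $h$. We can thus treat \eqref{eq:jump} as an equation for $M$.

\begin{prop}
\label{prop:construct}
Fix $p\in\delh V$ and $A_0\in\PGL$. Every $(\tau,\sigma)\in\mathcal P$ has a unique frame field $A$ with $A(p)=A_0$. This field has a holonomy $\Psi(\tau,\sigma)\in\Hom(\Gamma,\PGL)$, which depends continuously on $(\tau,\sigma)$.
\end{prop}

\begin{proof}
\textsc{Step 1.} \emph{Solutions on one tie.} Let $k$ be a tie of $V$ and let $h$ be a primitive of $\omega$ near $k$. A \emph{solution on $k$} is a map $A\colon k\cap X\to\PGL$ such that $M=A\E^{-h}$ is H\"older on $k\cap\Lambda$, is constant on each segment where $k$ meets a collar, and satisfies \eqref{eq:jump} at every gap. This notion does not depend on the choice of $h$.

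The matrix $u_d$ is the conjugate of the unipotent matrix $B_s\E^{-\sigma(s)}$ by $\E^t$, where $t=h_d(s^-)$. Only finitely many matrices $B_s\E^{-\sigma(s)}$ occur. For $a<b$, this conjugation multiplies the $(a,b)$ entry by $\exp(t_a+\dots+t_{b-1})$, and divides the $(b,a)$ entry by the same number.

If $s$ is positive, $B_s$ is upper triangular. One reaches the mouth from $d^-$ by flowing backwards for time $r(d)$, so \eqref{eq:growth} gives $t_a\leq-\epsilon r(d)+O(1)$ for every $a$. If $s$ is negative, $B_s$ is lower triangular, one flows forwards, and $t_a\geq\epsilon r(d)-O(1)$. In both cases
\begin{equation}
\label{eq:decay}
\|u_d-\Id\|=O\bigl(\E^{-\epsilon r(d)}\bigr)=O\bigl(|d|^\epsilon\bigr),
\end{equation}
with constants that are locally uniform in $(\tau,\sigma)$ by Lemma~\ref{lem:growth}. By Lemma~\ref{lem:product}, solutions on $k$ exist, and $\PGL$ acts simply transitively on them by left multiplication.

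\smallskip
\noindent\textsc{Step 2.} \emph{Gluing.} With the primitive $-\overline{h\circ\iota}$ near $\iota k$, we have $u_{\iota d}=Wu_d^{-1}W$. So (F1) identifies the solutions on $k$ with those on $\iota k$, and we may speak of solutions on a tie of $\widetilde U$. Next, $u_d$ does not change as $d$ slides in its spike. So keeping $M$ constant on thick leaves, as (F2) requires, turns a solution on $k$ into a solution on each nearby tie. If $k$ is singular this may forget some leaves, but it commutes with the action of $\PGL$ and is therefore still a bijection.

Assigning to each point the set of solutions on its tie thus defines a flat principal $\PGL$--bundle over $\widetilde U$. By the equivalence between (F3) and \eqref{eq:jump}, its flat sections are exactly the frame fields.

This bundle has a flat section along the boundary of each hexagon. Indeed, take the frames $P$ of a $\tau$--triple, and at each point of a horizontal side select the solution whose value there is $P$. This is flat along horizontal sides, where $\omega$ vanishes. The choices at the two ends of a vertical side $s$ agree because $P(s^+)=P(s^-)B_s$. Filling in the hexagons turns $\widetilde U$ into the simply connected surface $\widetilde S$. The bundle consequently has trivial monodromy, and there is a unique frame field with $A(p)=A_0$.

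\smallskip
\noindent\textsc{Step 3.} \emph{Holonomy.} For $\gamma\in\Gamma$, the map $A\circ\gamma$ is again a frame field. By uniqueness it equals $\rho(\gamma)A$, where $\rho(\gamma)=A(\gamma p)A_0^{-1}$, and $\rho$ is a homomorphism. Join $p$ to $\gamma p$ by a finite chain of horizontal sides and generic ties. The field $A$ is constant on each of these sides. For each of these ties $k$, the matrix $A(k^-)^{-1}A(k^+)$ is continuous in $(\tau,\sigma)$, by \eqref{eq:decay} and Lemma~\ref{lem:product}. Hence so is $\rho(\gamma)$.
\end{proof}

\section{The parametrization}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:slither} and Proposition~\ref{prop:hitchinfield}, $\Phi$ is a continuous map from $\Hit(S)$ to $\mathcal P$. Choose $\rho_0\in\mathcal H$ and $p\in\delh V$, and apply Proposition~\ref{prop:construct} with $A_0=P^{\rho_0}(p)$.

For $\rho\in\mathcal H$, put $c(\rho)=A_0P^\rho(p)^{-1}$. Multiplying the frame field of Proposition~\ref{prop:hitchinfield} on the left by $c(\rho)$ gives the frame field with value $A_0$ at $p$. Therefore
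\begin{equation}
\label{eq:inverse}
\Psi(\tau^\rho,\sigma^\rho)=c(\rho)\,\rho\,c(\rho)^{-1}.
\end{equation}
The map $c$ is continuous on the connected space $\mathcal H$, and $c(\rho_0)=\Id$. So it takes its values in the identity component $\PSL$ of $\PGL$.

The cone $\mathcal P$ is convex, so $\Psi(\mathcal P)$ is a connected subset of $\Hom(\Gamma,\PGL)$. It contains $\rho_0$, hence lies in $\mathcal H$. Thus $\Psi$ induces a continuous map $\mathcal P\to\Hit(S)$. This map is a left inverse of $\Phi$ by \eqref{eq:inverse}, and a right inverse by Proposition~\ref{prop:recognize}. \qed

\subsection{The shape of the cone}

The proof did not need the dimension of $\mathcal P$. For completeness we compute it, recovering the description in \cite[\S8.1]{BD}.

\begin{prop}
The cone $\mathcal P$ is open and polyhedral in $\mathcal L$, and $\dim\mathcal L=2(g-1)(n^2-1)$.
\end{prop}

\begin{proof}
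Up to scale, $\widehat\lambda$ has finitely many ergodic transverse measures \cite{Kat}. The Positive Intersection Condition therefore reduces to finitely many strict linear inequalities.

The train track $U$ has $12(g-1)$ singular ties and $18(g-1)$ edges. The pairs satisfying the Rotation and Symmetry Conditions thus form a space of dimension $2(g-1)(n-1)(n-2)+18(g-1)(n-1)$. It suffices to show that the $12(g-1)(n-1)$ equations of the Boundary Condition are independent on this space.

Suppose that $\sum_s\langle y(s),\sigma(s)+\theta(s)\rangle$ vanishes identically, where $s$ ranges over the positive vertical sides of $\widehat U$ and $y(s)\in\R^{n-1}$. Since $\widehat U$ is connected, the only relation between vertical sides in $H_1(\widehat U,\delh\widehat U;\R)$ equates the sum of the positive ones with the sum of the negative ones. The only constraint on the vectors $\sigma(s)$ is then that their sum be fixed by $t\mapsto\bar t$. Varying $\sigma$ shows that all $y(s)$ are equal to one vector $y$, with $\bar y=-y$. Varying $\tau$ gives $y_a+y_b+y_c=0$ whenever $a+b+c=n$, that is, $y_{a+b}=y_a+y_b$ for $a+b<n$. So $y_a=ay_1$, and $y_{n-1}=-y_1$ forces $y=0$.
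\end{proof}

\begin{thebibliography}{MMMZ}

\bibitem[BPS]{BPS}
J.~Bochi, R.~Potrie and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem[Bo1]{Bon96}
F.~Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 233--297.

\bibitem[Bo2]{Bon97}
F.~Bonahon, \emph{Transverse H\"older distributions for geodesic laminations}, Topology \textbf{36} (1997), 103--122.

\bibitem[BD1]{BD14}
F.~Bonahon and G.~Dreyer, \emph{Parameterizing Hitchin components}, Duke Math. J. \textbf{163} (2014), 2935--2975.

\bibitem[BD2]{BD}
F.~Bonahon and G.~Dreyer, \emph{Hitchin characters and geodesic laminations}, Acta Math. \textbf{218} (2017), 201--295; arXiv:1410.0729.

\bibitem[BCLS]{BCLS}
M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, \emph{The pressure metric for Anosov representations}, Geom. Funct. Anal. \textbf{25} (2015), 1089--1179.

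\bibitem[CEG]{CEG}
R.~Canary, D.~Epstein and P.~Green, \emph{Notes on notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space, London Math. Soc. Lecture Note Ser. \textbf{111}, Cambridge Univ. Press, 1987, 3--92.

\bibitem[Fe]{Fen}
A.~Fenyes, \emph{A dynamical perspective on shear-bend coordinates}, arXiv:1510.05757.

\bibitem[FG]{FG}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[GMN]{GMN}
D.~Gaiotto, G.~Moore and A.~Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013), 1643--1731.

\bibitem[Hi]{Hit}
N.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[HM]{HM}
J.~Horn and M.~M\"oller, \emph{Betti abelianization for closed surfaces}, with an appendix joint with E.~Rogozinnikov, arXiv:2612.19268.

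\bibitem[Ka]{Kat}
A.~Katok, \emph{Invariant measures of flows on oriented surfaces}, Soviet Math. Dokl. \textbf{14} (1973), 1104--1108.

\bibitem[La]{Lab}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[MMMZ]{MMMZ}
S.~Maloni, G.~Martone, F.~Mazzoli and T.~Zhang, \emph{$d$--pleated surfaces and their shear-bend coordinates}, arXiv:2305.11780.

\bibitem[PH]{PH}
R.~Penner and J.~Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton Univ. Press, 1992.

\bibitem[RS]{RS}
D.~Ruelle and D.~Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology \textbf{14} (1975), 319--327.

\bibitem[Th]{Thu}
W.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint, 1986; arXiv:math/9801039.

\end{thebibliography}

\end{document}
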